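\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Gap closing and revival in the $S$ matrix energy correlations of chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy dependence of the $M$-channel scattering matrix of a chaotic system is measured by the correlators $C_n=\langle\Tr[S(E_1)S^\dagger(E_2)]^n\rangle$. For each fixed $n$ they are known as series in $1/M$ and in the scaled energy difference $\epsilon$. Working in random matrix theory with broken time reversal symmetry, we obtain their asymptotics uniformly in $n$, and find a transition at $\epsilon=\sqrt8$. Below it, $C_n/M$ decays like $n^{-3/2}$. Above it, $C_n/M$ decays faster than any power, but the correlator revives in a window around $n=M$. The crossover takes place at $n\sim M^{3/4}$ and is given by an Airy function. At the transition a gap closes in the eigenphases of $S(E_1)S^\dagger(E_2)$, and we prove that their correlations there are given by the Pearcey kernel.
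\end{abstract}

\maketitle

\section{Introduction}

A chaotic cavity with $M$ ideal channels and dwell time $\tau_D$ has a unitary scattering matrix $S(E)$ which changes over energies of order $\hbar/\tau_D$. Its values at two energies can be compared through the unitary matrix $W=S(E+\epsilon')S^\dagger(E-\epsilon')$, with $\epsilon'=\epsilon\hbar/2\tau_D$, and through the averages
\be C_n(M,\epsilon)=\langle\Tr\,W^n\rangle.\ee
These are the Fourier coefficients of the density of eigenphases of $W$. Their derivatives at $\epsilon=0$ give the moments of time delay \cite{BK1}, and a sum over all $n$ gives the level density of an Andreev billiard \cite{andreev}. We take $\epsilon>0$ and assume that time reversal symmetry is broken.

The case $n=1$ is classical in random matrix theory (RMT) \cite{VWZ,FSS}. Higher $n$ have mostly been treated semiclassically. Starting from the rules of Kuipers and Sieber \cite{KS}, Berkolaiko and Kuipers found generating functions for the first orders in $1/M$ \cite{BK1,BK2}. Novaes \cite{N22} obtained the complete series in $1/M$ and the complete series in $\epsilon$, and later included absorption \cite{N23}. Recent reviews are \cite{N26,FS26}.

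Imaginary $\epsilon$ corresponds to absorption, and $W$ is then a positive matrix. Savin and Sommers computed its eigenvalue density, both exactly \cite{SS03} and for large $M$ \cite{SS04}, and Grabsch found the joint distribution \cite{grabsch}. Each individual $C_n$ is implicit in \cite{SS03}, by analytic continuation.

These results do not describe $C_n$ at real $\epsilon$ when $n$ grows with $M$, which is the regime that resolves individual eigenphases. There is a sign that something happens there. By solving mean field equations numerically, Reutlinger {\it et al.} \cite{smile} found a secondary gap in the Andreev spectrum of a cavity, which disappears at a finite Thouless energy.

In this work we determine $C_n$ in that regime, within RMT. The main results are Eqs.~(\ref{main}) and (\ref{crit}). The first is uniform in $n$, apart from neighbourhoods of finitely many values of $n/M$. For $\epsilon<\sqrt8$ it gives a power law, and shows that the leading order in $1/M$ fails at $n\sim M^{2/3}$. For $\epsilon>\sqrt8$ it shows that $C_n$ dies out and then returns, with size $M^{-1/2}$, for $n/M$ in an interval around $1$. The second describes the transition between these behaviours. We also show that the eigenphases at the transition have Pearcey statistics \cite{BH98,TW}. Similar phenomena are known in other models: a gap closes in the spectrum of Wilson loops \cite{DO}, and high traces recur in unitary matrix models \cite{KaS}.

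Sections II and III contain the exact formulas that we need. Section IV locates the transition. In Section V we turn $C_n$ into an integral with a real phase, which is evaluated in Section VI. Section VII treats the eigenphase statistics, and Section VIII is a conclusion.

\section{Correlation kernel}

We use the standard circular model \cite{BB,BFB}. Let $V$ be Haar distributed in $U(N)$ and divided into blocks, with $V_{11}$ of dimension $M$, and let
\be S_\alpha=e^{i\alpha}V_{11}+e^{2i\alpha}V_{12}(1-e^{i\alpha}V_{22})^{-1}V_{21}.\ee
The dwell time is $N/M$ steps. Up to conjugation we thus have
\be W=S_0^\dagger S_{2t/N},\qquad t=M\epsilon/2,\ee
and the limit $N\to\infty$ is taken first. If $W$ has eigenvalues $e^{i\theta}$, the hermitian matrix $K=i(W+1)(W-1)^{-1}$ has eigenvalues $x=\cot(\theta/2)$.

We begin with the conditioning argument of Brouwer, Frahm and Beenakker \cite{BFB}. For $g\in U(M)$, the map $V\mapsto(g\oplus1)V$ preserves the measure and sends $S_\alpha$ to $gS_\alpha$. So $W$ is independent of $S_0$, and we may impose $S_0=1$. The Schur complement formula gives
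\be\label{schur}(1-S_\alpha)^{-1}=[(1-e^{i\alpha}V)^{-1}]_{11},\ee
and the condition means that $1$ is an $M$-fold eigenvalue of $V$. Near such a matrix write $V=U\,{\rm diag}(e^{ih},e^{i\phi_1},\dots,e^{i\phi_L})U^\dagger$, where $L=N-M$ and $h$ is a small hermitian $M\times M$ matrix. By (\ref{schur}), $S_0=1+iU_{11}^{\dagger-1}hU_{11}^{-1}+O(h^2)$, so the constraint is $|\det U_{11}|^{2M}\delta(h)$. By Weyl's integration formula, $U$ and $\phi$ are then independent, $U$ has weight $|\det U_{11}|^{2M}$, and the $\phi_j$ form a circular unitary ensemble with weight $|1-e^{i\phi}|^{2M}$.

The first $M$ rows of a Haar matrix can be written as $(GG^\dagger)^{-1/2}G$, with $G$ complex Gaussian, and are independent of $GG^\dagger$. Our weight may therefore be replaced by $\det(G_0G_0^\dagger)^M$, where $G_0$ consists of the first $M$ columns. This makes $G_0G_0^\dagger$ a Wishart matrix with $2M$ degrees of freedom. Using (\ref{schur}) again, $K$ is distributed as $\Sigma^{-1/2}\widetilde K\Sigma^{-1/2}$, with
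\be \widetilde K=\frac1N\sum_{j=1}^{N+M}\cot\Big(\frac tN+\frac{\phi_j}2\Big)g_jg_j^\dagger,\qquad \Sigma=\frac1N\sum_{j=1}^{N+M}g_jg_j^\dagger.\ee
Here the $g_j$ are independent standard Gaussian vectors in $\mathbb C^M$, and $\phi_j=0$ for $j>L$. Since $\Sigma\to1$, it suffices to study $\widetilde K$. For $Z$ antihermitian, with distinct nonzero eigenvalues $z_a$, the Gaussian average is
\be\label{char}\langle e^{-\Tr Z\widetilde K}\rangle=\Big\langle\prod_{a=1}^M\cos^{N+M}\Big(\frac{\tilde z_a}N\Big)\frac{D(t)}{D(t+\tilde z_a)}\Big\rangle,\qquad D(w)=\prod_{j=1}^{N+M}\sin\Big(\frac wN+\frac{\phi_j}2\Big),\ee
where $\tilde z_a=N\arctan(z_a/N)\to z_a$.

The variables $y_j=-\cot(\phi_j/2)$, $j\le L$, have density proportional to $\prod_{j<k}(y_j-y_k)^2\prod_j(1+y_j^2)^{-N}$. In terms of $\Pi(\xi)=\prod_j(\xi-y_j)$ we have $D(w)\propto\sin^{N+M}(w/N)\,\Pi(\cot(w/N))$. For any ensemble of this form, and nonreal $\eta$, it is known that \cite{BDS,BOS}
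\begin{align}
\label{giam}\det\Big[\frac1{\eta_a-\xi_b}\Big]\Big\langle\prod_a\frac{\Pi(\xi_a)}{\Pi(\eta_a)}\Big\rangle&=\det\Big[\frac{\langle\Pi(\xi_b)/\Pi(\eta_a)\rangle}{\eta_a-\xi_b}\Big],\\
\label{ratio}\Big\langle\frac{\Pi(\xi)}{\Pi(\eta)}\Big\rangle&=\frac{p_L(\xi)\tilde p_{L-1}(\eta)-p_{L-1}(\xi)\tilde p_L(\eta)}{\|p_{L-1}\|^2}.
\end{align}
The $p_k$ are the monic orthogonal polynomials of the weight, and $\tilde p_k(\eta)$ is the weighted integral of $p_k(y)/(\eta-y)$. Our weight has moments up to order $2L$, which is enough, as one sees by truncating it.

In our case, with $k=N-j$, the differential equation and the Rodrigues formula of the $p_k$ give
\be \frac{p_k(\xi)}{\xi^k}={}_2F_1\Big(-\frac k2,\frac{1-k}2;j+\frac12;-\frac1{\xi^2}\Big),\qquad
\frac{\eta^{k+1}\tilde p_k(\eta)}{\|p_k\|^2}=\frac{\int(1-y/\eta)^{-k-1}(1+y^2)^{-j}dy}{\int(1+y^2)^{-j}dy},\ee
and $\|p_L\|^2/\|p_{L-1}\|^2=(N^2-M^2)/(4M^2-1)$. Put $\xi=\cot(z/N)$ and $\eta=\cot(w/N)$, and define
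\be a_j(z)=\oint\frac{du}{2\pi i}\frac{e^{zu}}{(1+u^2)^j},\qquad b_j(w)=\int_{\mp i}^\infty(1+v^2)^je^{-wv}dv\quad(\pm\im w>0).\ee
Closed $u$ contours always surround both $\pm i$, and $v$ goes to infinity in a direction of exponential decay. As $N\to\infty$ the hypergeometric series tends to $(2j-1)!z^{1-2j}a_j(z)$. The ratio of integrals, evaluated by residues, tends to $w^{2j-1}b_{j-1}(w)/(2j-2)!$; for imaginary $w$ this is the equality of the two usual integrals for the Bessel function $K_{j-1/2}$. Hence, locally uniformly,
\be\Big\langle\frac{D(z)}{D(w)}\Big\rangle\to Y(z,w)=\frac{zw}{2M}a_M(z)b_M(w)-2Ma_{M+1}(z)b_{M-1}(w).\ee
Integration by parts turns this into
\be Y=\oint\frac{du}{2\pi i}\int dv\,e^{zu-wv}\frac{(\partial_u+\partial_v)T}{u-v},\qquad T=\Big(\frac{1+v^2}{1+u^2}\Big)^M,\ee
and then shows that $(\partial_z+\partial_w)Y=(w-z)a_M(z)b_M(w)$.

Letting all the $\xi_b$ coalesce in (\ref{giam}), we find that (\ref{char}) tends to $\det[\hat f_k(z_a)]/\det[z_a^k]$, where $0\le k<M$ and
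\be\label{fhat}\hat f_k(z)=z^M[\zeta^{M-1-k}]\frac{Y(t+\zeta,t+z)}{z-\zeta}=z^M\int_0^t\frac{a_M^{(M-1-k)}(s)}{(M-1-k)!}\,b_M(s+z)\,ds.\ee
The brackets extract a Taylor coefficient. There is no boundary term at $s=0$ because $Y(\zeta,z)=O(\zeta^{2M})$. Since $Y(w,w)=1$, the first expression also shows that $\hat f_k(z)=z^k+O(z^M)$.

To invert the Fourier transform, define for $\im x\ge0$ and real $y$
\be F_s(x)=\oint\frac{du}{2\pi i}\frac{(u-x)^{M-1}e^{su}}{(1+u^2)^M},\qquad I_s(x)=\int_{-i}^\infty\frac{(1+v^2)^Me^{-sv}}{(v-x)^{M+1}}dv,\qquad B_s(y)=\frac{\im I_s(y)}\pi,\ee
where $v$ leaves $-i$ in the direction $e^{-i\pi/4}$. By residues, $\int e^{-zy}B_s(y)dy=z^Mb_M(s+z)/M!$ for imaginary $z\ne0$. As $B_s(y)$ is polynomially bounded uniformly in $0<s\le t$, we get $\hat f_k(z)=\int e^{-zy}f_k(y)dy$ with
\be f_k(y)=\frac{M!}{(M-1-k)!}\int_0^ta_M^{(M-1-k)}(s)B_s(y)\,ds.\ee

These functions are $O(|y|^{-M-1})$. Indeed, for $|y|\ge1$ the function $B_s(y)$ consists of an integral over the segment $[-i,i]$, which obeys this bound uniformly in $s$, plus the residue $\partial_y^M[(1+y^2)^Me^{-sy}]/M!$ if $y>0$. For $j<M$ we have $\int_0^\infty a_M^{(j)}(s)e^{-sy}ds=y^j(1+y^2)^{-M}$ and $\partial_y^My^j=0$. So the residue contributes only through $-\int_t^\infty ds$, which is exponentially small in $y$.

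The behaviour of $\hat f_k$ at the origin now says that $\int(-y)^jf_k(y)dy=j!\,\delta_{jk}$ for $j<M$. By the Harish-Chandra--Itzykson--Zuber and Andr\'eief formulas, $\det[\hat f_k(z_a)]/\det[z_a^k]$ is the Fourier transform of the unitarily invariant ensemble with eigenvalue density $\frac1{M!}\det[(-x_a)^k/k!]\det[f_k(x_a)]$. This is therefore the limiting law of $K$. It is a biorthogonal ensemble \cite{borodin}, so its correlation functions are determinants of the kernel
\be\label{kernel}\mathcal K(x,y)=\sum_{k=0}^{M-1}\frac{(-x)^k}{k!}f_k(y)=M\int_0^tF_s(x)B_s(y)\,ds.\ee
This is a counterpart, at real $\epsilon$, of the results in \cite{SS03,grabsch}.

\section{Correlator as a double integral}

For $\im x>0$ let $g(x)=\langle\Tr(x-K)^{-1}\rangle$ and $\omega=(x-i)/(x+i)$. Summing a geometric series gives
\be\label{gen}\mathcal C\equiv\sum_{n\ge1}C_n\omega^n=\frac{M(x-i)-(1+x^2)g(x)}{2i}.\ee
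The function $I_t$ is analytic in the upper half plane, and its conjugate continues to the lower one. Closing contours, we obtain from (\ref{kernel}) that $\partial_tg=-MF_t(x)I_t(x)$. Moreover $g\to0$ as $t\to0$, because $\mathcal K(y,y)$ has mass $M$ and tends to zero on compact sets.

Since $(1-\omega)(u-x)=u-i-\omega(u+i)$, it follows that
\be\label{dC}\partial_t\mathcal C=2iM\omega\oint\frac{du}{2\pi i}\int_{-i}^\infty dv\,\frac{[u-i-\omega(u+i)]^{M-1}}{[v-i-\omega(v+i)]^{M+1}}\,T\,e^{t(u-v)}.\ee
Expanding the two brackets in $\omega$, we meet the integrals
\begin{align}
\oint\frac{du}{2\pi i}\frac{e^{tu}}{(u-i)^{q+1}(u+i)^{M-q}}&=\frac{t^Me^{-it}}{q!(M-q-1)!}\int_0^1\beta^q(1-\beta)^{M-q-1}e^{2it\beta}d\beta,\\
\int_{-i}^\infty\frac{(v+i)^{M+p}}{(v-i)^{p+1}}e^{-tv}dv&=\frac{e^{it}(M+p)!}{t^Mp!}\int_0^\infty\frac{\alpha^pe^{2it\alpha}}{(1+\alpha)^{M+p+1}}d\alpha.
\end{align}
The first is a Laplace convolution. The second follows from $M$ integrations by parts and $v=-i-2i\alpha$. Integrating over $t$,
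\be\label{exact}C_n=M+\sum_{\substack{p+q=n-1\\ q<M}}(-1)^q\Big[\frac{(M+p)!}{p!\,q!\,(M-q-1)!}\Big]^2\int_0^\infty\!d\alpha\int_0^1\!d\beta\,\frac{\alpha^p\beta^q(1-\beta)^{M-q-1}}{(1+\alpha)^{M+p+1}}\,\frac{e^{iM\epsilon(\alpha+\beta)}-1}{\alpha+\beta}.\ee
This can be differentiated $M$ times at $\epsilon=0$. For $1\le m\le M$, the coefficient of $(iM\epsilon)^m/m!$ is
\be\sum_{p,q}\sum_{l=0}^{m-1}(-1)^q\binom{m-1}l\frac{(p+m-1-l)!\,(q+l)!}{(p!\,q!)^2}\,\frac{(M+p)!}{(M-q-1)!}\,\frac{(M-m+l)!}{(M+l)!}.\ee
Term by term, this is the semiclassical sum of \cite{N22} over the hooks $(p+1,1^q)$ and $(m-l,1^l)$.

The alternating sum (\ref{exact}) is unsuitable for large $n$, so we remove the $t$ derivative in another way. Let $J=(u-x)^{M-1}(v-x)^{-M-1}Te^{s(u-v)}$ be the integrand of $F_sI_s$. Direct differentiation shows that
\be\partial_x[(1+x^2)J]+\partial_u[(1+u^2)J]+\partial_v[(1+v^2)J]=\partial_s\{[s(u+v)-M]J\}.\ee
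Hence $\partial_x[(1+x^2)F_sI_s]=\partial_s\mathcal W_s$, where $\mathcal W_s=s(I_s\partial_sF_s-F_s\partial_sI_s)-MF_sI_s$. For small $s$ we have $F_s\sim s^M/M!$ and $I_s\sim(M-1)!/s^M$, and likewise for the derivatives, so $\mathcal W_s\to1$. Equation (\ref{gen}) then gives $2i\partial_x\mathcal C=M\mathcal W_t$.

We now put $x=\cot(\theta/2)$, so that $\omega=e^{-i\theta}$, and introduce
\be\ell(u)=u\sin\frac\theta2-\cos\frac\theta2,\qquad\Phi(u)=\frac{\epsilon u}2+\log\frac{\ell(u)}{1+u^2}.\ee
The result is
\be\label{G}\mathcal G(\theta)\equiv\sum_{n\ge1}nC_ne^{-in\theta}=-\frac{M^2}4\oint\frac{du}{2\pi i}\int_{-i}^\infty dv\,\Omega(u,v),\qquad\Omega=\frac{\frac\epsilon2(u+v)-1}{\ell(u)\ell(v)}e^{M[\Phi(u)-\Phi(v)]}.\ee
The integral is smooth up to real $\theta$, including $\theta=0$, so the $nC_n$ are its Fourier coefficients.

\section{Density of eigenphases}

Primes on $\Phi$ denote derivatives in $u$. We will use
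\be\label{dtheta}2\partial_\theta\Phi=\frac{1+ux}{u-x},\qquad2\partial_\theta\Phi'=-\frac1{\ell^2},\qquad2\partial_\theta\im\Phi=-\frac{\im u}{|\ell|^2}\quad(\theta\text{ real}).\ee
The saddle point equation $\Phi'=0$ is equivalent to the cubic
\be\label{cubic}e^{i\theta}=\Big(\frac{u+i}{u-i}\Big)^2\frac{u-2/\epsilon-i}{u-2/\epsilon+i},\ee
and at a saddle $2\partial_\theta\Phi=u-\frac\epsilon2(1+u^2)$. At $\theta=0$ one saddle is at infinity. For real $\theta$ nonreal saddles are conjugate, so at most one lies in the upper half plane. When it exists we call it $u(\theta)$ and define
\be\label{rho}2\pi\rho(\theta)=\frac{\im u}{|\ell(u)|^2}=(\epsilon\,\re u-1)\,\im u,\qquad\varphi(\theta)=-2\,\im\Phi(u(\theta))\mod2\pi.\ee
Then $d\varphi/d\theta=2\pi\rho$. When all saddles are real we set $\rho=0$.

The function $\rho$ is the limiting density of eigenphases. To see this, take $\omega$ small. Up to a constant, $\Phi$ is then a small perturbation of $\epsilon u/2-\log(u+i)$. The real part of the latter has a strict maximum at $2/\epsilon-i$ on the vertical line through that point, and a strict minimum there on the horizontal half line starting at $-i$. With these contours, the saddle point method gives
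\be\frac{\mathcal G}M\to-\frac{\epsilon u-1}{4\ell^2\Phi''}=-\frac{\epsilon u-1}2\frac{du}{d\theta},\qquad\text{hence}\qquad1+\frac{2\mathcal C}M\to i\Big[\frac\epsilon2(1+u^2)-u\Big].\ee
Here $u$ is the root of (\ref{cubic}) in the lower half plane. It is unique and analytic for $|\omega|<1$, because no root is real there, and it is continuous up to $|\omega|=1$. The real part of the last expression has boundary value $2\pi\rho$, so $C_n/M\to\int\rho\,e^{in\theta}d\theta$ for fixed $n$. This is the leading order studied in \cite{BK1,SS04}; for instance $C_1/M\to1/(1-i\epsilon)$.

A real number $\mu$ is a saddle when $\theta=\vartheta(\mu)$, where
\be\label{vartheta}\vartheta(\mu)=4\,{\rm arccot}\,\mu-2\,{\rm arccot}\Big(\mu-\frac2\epsilon\Big),\qquad
\vartheta'(\mu)=-\frac{2[(\mu-4/\epsilon)^2+\delta]}{(1+\mu^2)[1+(\mu-2/\epsilon)^2]},\qquad\delta=1-\frac8{\epsilon^2}.\ee
As $\mu$ runs over the line, $\vartheta$ goes from $2\pi$ to $0$. If $\epsilon>\sqrt8$ it is monotonic, so only one saddle is real and $\rho>0$ everywhere. If $\epsilon<\sqrt8$ it turns at
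\be\mu_\pm=\frac{4\pm\sqrt{8-\epsilon^2}}\epsilon,\ee
and $\rho$ has a gap between $\vartheta(\mu_-)$ and $\vartheta(\mu_+)$.

Near the transition we shall expand around
\be\mu_*=\frac4\epsilon,\qquad\theta_*=\vartheta(\mu_*)=4\arctan\frac\epsilon4-2\arctan\frac\epsilon2.\ee
At $\epsilon=\sqrt8$ the gap closes at $\cos\theta_*=23/27$, which is $x_c=5/\sqrt2$. There
\be\label{cusp}\Phi'(u)=\frac{\sqrt2\,(u-\sqrt2)^3}{(u-x_c)(1+u^2)},\qquad\ell(\sqrt2)^2=\frac13,\qquad\Phi''''(\sqrt2)=-\frac43.\ee

\section{Correlator as an oscillatory integral}

To find high Fourier coefficients of $\mathcal G$ we need a representation that remains valid when saddles merge. We obtain it by moving the integration to the surface $v=\bar u$, on which the exponential has modulus one. The idea is related to the factorization of integrals over the plane into products of contour integrals \cite{KLT}. From now on $\theta$ is real, $k$ is an arbitrary positive integer, and a function is called regular if each of its derivatives is bounded uniformly in $M$.

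Fix $\epsilon_0$ and $\theta_0$, and let $x_0=\cot(\theta_0/2)$. Take a smooth cutoff $\chi(u)$ which equals $1$ on $\{|u|\le R,\ |u-x_0|\ge2r\}$ and is supported in $\{|u|\le2R,\ |u-x_0|\ge r\}$. We choose $R>2|x_0|$ large and $r$ small, so that $\pm i$ and all finite saddles are interior to the first set. If $\theta_0=0$, the conditions involving $x_0$ are omitted. We keep $(\epsilon,\theta)$ close to $(\epsilon_0,\theta_0)$, with $|x-x_0|<r/2$, or with $|x|>3R$ if $\theta_0=0$. In the last case one saddle lies outside the support of $\chi$, and it is real.

Let $H(u,v)=\int_v^\infty\Omega(u,v')dv'$, along a path in the lower half plane. Set $v(u)=\bar u$ for $\im u\ge0$ and $v(u)=u$ otherwise. The function $H(u,v(u))$ is continuous across the real axis. Its derivative with respect to $\bar u$ is $-\Omega(u,\bar u)$ above the axis and zero below it. Near $\pm i$ it differs from $H(u,-i)$ by $O(|u\mp i|)$. Green's formula for $\chi H$, on the plane with small discs around $\pm i$ removed, thus gives
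\be\label{green}\pi\oint\frac{du}{2\pi i}H(u,-i)=\int_{\im u>0}\chi\,\Omega(u,\bar u)\,d^2u-\int_{\mathbb C}\frac{\partial\chi}{\partial\bar u}\,H(u,v(u))\,d^2u.\ee

The last integral is over the annuli where $\chi$ varies. We claim that there
\be\label{H}H(u,v)=M^{-1}h(u,v,\theta)\,e^{M[\Phi(u)-\Phi(v)]},\ee
with $h$ regular. It is enough to find a path from $v$ to infinity on which $|\ell|$ is bounded below and $\re[\Phi(v')-\Phi(v)]\ge cs$, where $s$ is arc length and $c>0$. Indeed, each $\theta$ derivative of the exponential then brings down $Ms$ times a polynomially bounded factor, which is harmless against $e^{-cMs}$. Derivatives in $u$ and $v$ follow from Cauchy's estimates.

On the large annulus take $v'=v+se^{-i\pi/4}$. Then $|v'-y|\ge|v-y|/\sqrt2$ for every real $y$, so $\Phi'(v')=\epsilon/2+O(1/R)$, as required. On the small annulus move radially away from $x_0$, up to a small distance independent of $r$. Along this part the term $\log|v'-x|$ makes $\re\Phi$ increase. Continue along a circular arc and a fixed ray. On these, $\re\Phi$ is bounded below independently of $r$ and eventually grows linearly, whereas $\re\Phi(v)\le\log r+O(1)$. This proves the claim for small $r$.

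By (\ref{H}), the part of the last integral in (\ref{green}) with $\im u<0$ is $M^{-1}$ times a regular function of $\theta$. The remaining part can be joined to the first integral. Therefore
\be\mathcal G(\theta)=M\times(\text{regular})-\frac{M^2}{4\pi}\int_{\im u>0}a(u,\theta)\,e^{2iM\im\Phi}d^2u.\ee
The amplitude $a$ extends to a regular function with compact support in the plane, on which $\ell\ne0$. Near every saddle in that support it equals $(\epsilon\,\re u-1)/|\ell|^2$.

Now cover the circle with finitely many such neighbourhoods, insert a partition of unity in $\theta$, and integrate against $e^{in\theta}/2\pi n$. The regular terms contribute $O(Mn^{-k})$. With the same error we may add the region $\im u<0$. For there, by (\ref{dtheta}), the phase $n\theta+2M\im\Phi$ has $\theta$ derivative at least $n+cM|\im u|$, and higher derivatives $O(M|\im u|)$. Integration by parts bounds this contribution by a constant times $(M^2/n)\int_0^\infty(n+cM\sigma)^{-k}d\sigma$.

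Writing $a$ again for the combined amplitude, we arrive at
\be\label{osc}C_n=-\frac{M^2}{8\pi^2n}\int_0^{2\pi}d\theta\int_{\mathbb C}d^2u\;a(u,\theta)\,e^{iM\Psi}+O(Mn^{-k}),\qquad\Psi=\nu\theta+2\,\im\Phi,\quad\nu=\frac nM.\ee
This holds uniformly in $n$ and $M$, and for $\epsilon$ near $\epsilon_0$. We have $a=(\epsilon\,\re u-1)/|\ell|^2$ near all saddles, except real ones of large modulus.

\section{Correlator at large order}

We apply the method of stationary phase with parameters (Theorems 7.7.1, 7.7.5 and 7.7.6 of \cite{hormander}). If $\nu$ exceeds a large constant, integration by parts in $\theta$ gives $C_n=O(Mn^{-k})$. So let $\nu$ be bounded, in which case $M^{-k}=O(n^{-k})$. The points $u=\pm i$ do not contribute: in polar coordinates around them the angular derivative of $\Psi$ is close to $-2$, and we integrate by parts in the angle. The stationary points of $\Psi$ satisfy
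\be\label{stat}\Phi'(u)=0,\qquad\nu=\im u/|\ell|^2,\ee
so for $\nu>0$ they are given by $u=u(\theta)$ and $2\pi\rho(\theta)=\nu$.

Suppose first that $\nu$ is bounded away from zero. The saddle $u(\theta)$ is then simple, and the $u$ integral gives the factor $\pi/(M|\Phi''|)$. From (\ref{dtheta}), $u'(\theta)=1/(2\ell^2\Phi'')$. Up to $O(Mn^{-k})$ we are left with
\be\label{bulk}C_n=-\frac1{4\pi}\int\Big[\frac{2\pi\rho(\theta)}\nu\frac{|u'(\theta)|}{\im u(\theta)}+O\Big(\frac1M\Big)\Big]e^{i[n\theta-M\varphi(\theta)]}d\theta,\ee
with a regular amplitude, cut off smoothly around the solutions of $2\pi\rho=\nu$. These stationary points are nondegenerate when $\rho'\ne0$.

Suppose next that $\nu$ is small, and write $u=\mu+i\sigma$. By (\ref{stat}), only a neighbourhood of the curve $\sigma=0$, $\theta=\vartheta(\mu)$ matters. There
\be\Psi=\nu\theta+2\sigma\Phi'(\mu)-\tfrac13\sigma^3\Phi'''(\mu)+O(\sigma^5).\ee
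We integrate over $\sigma$ and $\theta$ at fixed $\mu$. On the curve, the Hessian in these two variables has zero diagonal and off-diagonal entries $-1/\ell^2$. It is thus nondegenerate even at the edges of the gap and at the transition. The stationary point has $\sigma=\nu\ell^2+O(\nu^3)$ and yields the factor $2\pi\ell^2/M$ at leading order. Since $\Psi$ is odd in $(\sigma,\nu)$, its stationary value is $\nu\Theta$, with $\Theta$ smooth and even in $\nu$. Hence
\be\label{1d}C_n=-\frac M{4\pi n}\int A(\mu)e^{in\Theta(\mu)}d\mu+O(Mn^{-k}),\qquad\Theta=\vartheta(\mu)-\frac{\nu^2}3\ell^6\Phi'''+O(\nu^4),\ee
where $\ell$ and $\Phi'''$ are taken at $u=\mu$, $\theta=\vartheta(\mu)$. The amplitude $A$ is regular and compactly supported. On a large interval it equals $\epsilon\mu-1+O(\nu)$, where we used $1/M\le\nu$.

The large parameter in (\ref{1d}) is $n$. For $\epsilon>\sqrt8$ there are no stationary points. For $\epsilon<\sqrt8$ there are two nondegenerate ones, close to $\mu_\pm$, at which $A\neq0$, and each is evaluated with relative error $O(1/n)$. They are the solutions of (\ref{stat}). The leading term of stationary phase does not depend on the order of the integrations, so it is the same expression that results from (\ref{bulk}).

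The two cases combine into our first main result. {\it Fix $\epsilon\ne\sqrt8$, and let $n/M$ stay a fixed distance away from the values taken by $2\pi\rho$ at the finitely many points where $\rho>0$ and $\rho'=0$. Then for every $k$, uniformly in $n$ and $M$,}
\be\label{main}\boxed{\;C_n=-\sum_{\theta:\,2\pi\rho(\theta)=n/M}\frac{|u'(\theta)|}{4\pi\,\im u(\theta)}\,\frac{e^{i[n\theta-M\varphi(\theta)-\frac\pi4{\rm sgn}\rho'(\theta)]}}{\sqrt{M|\rho'(\theta)|}}\Big[1+O\Big(\frac1n\Big)\Big]+O(Mn^{-k}).\;}\ee
The functions $u$, $\rho$ and $\varphi$ are given by (\ref{cubic}) and (\ref{rho}). The excluded values of $n/M$ are caustics, where (\ref{bulk}) still applies.

Below the transition, and for $1\ll n\ll M$, the two terms come from the edges of the gap. They are most easily read from (\ref{1d}), using $\vartheta''=2\ell^2\Phi'''$ and $\ell^{-2}=\epsilon\mu-1$ at $\mu_\pm$:
\be C_n=-\frac M{\sqrt{8\pi}\,n^{3/2}}\Big[\sum_\pm\frac{3\pm\sqrt{8-\epsilon^2}}{|\vartheta''(\mu_\pm)|^{1/2}}e^{in\Theta_\pm\mp i\pi/4}+o(1)\Big],\qquad
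\Theta_\pm=\vartheta(\mu_\pm)-\frac{\nu^2\vartheta''(\mu_\pm)}{6(\epsilon\mu_\pm-1)^2}+O(\nu^4).\ee
The phases contain a term proportional to $n^3/M^2$. The leading order of the $1/M$ series therefore ceases to be accurate at $n\sim M^{2/3}$.

Above the transition, let $\nu_-$ and $\nu_+$ be the minimum and maximum of $2\pi\rho$. Since $\rho$ is positive, normalized and not constant, $0<\nu_-<1<\nu_+$. For $n/M$ below $\nu_-$ or above $\nu_+$ the sum in (\ref{main}) is empty, and $C_n/M$ is smaller than any power of $1/n$. Between $\nu_-$ and $\nu_+$ the sum contains terms of size $M^{-1/2}$. They oscillate in $n$ with distinct frequencies $\theta$, so they do not cancel in mean square. This is the revival.

It remains to treat the transition itself. Put $w=\mu-\mu_*$ in (\ref{1d}). From (\ref{vartheta}) and (\ref{cusp}),
\be\Theta=\theta_*-\frac49\Big[\frac{w^3}3+\Big(\delta-\frac{\nu^2}{27}\Big)w\Big]+O(w^4+\delta^2+\nu^4).\ee
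Let $n\to\infty$ with $\delta$ and $\nu^2$ both $O(n^{-2/3})$. For $|w|\le\Lambda n^{-1/3}$ the error in $n\Theta$ tends to zero, and $A\to3$. On the rest of the support, if $\Lambda$ is large, $|\partial_\mu\Theta|\ge cw^2$ and $\partial_\mu^2\Theta=O(|w|)$. One integration by parts bounds that part of the integral by $O(n^{-1/3}\Lambda^{-2})$. Letting $\Lambda\to\infty$ produces an Airy integral.

This is our second main result. {\it If $n\to\infty$ with $n=O(M^{3/4})$ and $\epsilon-\sqrt8=O(n^{-2/3})$, then}
\be\label{crit}\boxed{\;C_n=-\frac{2M}3\Big(\frac9{4n}\Big)^{4/3}e^{in\theta_*}\Big\{{\rm Ai}\Big[\Big(\frac{4n}9\Big)^{2/3}\Big(1-\frac8{\epsilon^2}-\frac{n^2}{27M^2}\Big)\Big]+o(1)\Big\}.\;}\ee
At $\epsilon=\sqrt8$ and for $n\ll M^{3/4}$, the decay is $n^{-4/3}$. Slightly above the transition the argument of the Airy function is at first positive, which suppresses the correlator. It changes sign at $n=M\sqrt{27\delta}$, where the revival begins.

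\section{Statistics of eigenphases at the transition}

Br\'ezin and Hikami found an Airy function as the Fourier transform of the density at a closing gap, in Gaussian matrices with a source \cite{BH07}. We now show that all local correlations of $W$ at the transition are those of that model.

The $v$ contour in $B_s(y)$ can be deformed into an arc from $-i$ to $i$, passing to the left of $y$, and a counterclockwise loop around $y$. Let the $u$ contour surround the arc but not the loop. Integrating (\ref{kernel}) over $s$ gives the factor $(e^{t(u-v)}-1)/(u-v)$, in which the term $-1$ can be dropped. Indeed, for $v$ on the arc its $u$ integral vanishes, and for $v$ on the loop it leaves $\oint(v-x)^{M-1}(v-y)^{-M-1}dv=0$. Up to a conjugation, which does not affect determinants, the kernel for the eigenphases is then
\be\widehat{\mathcal K}(\theta,\theta')=\frac M{2(2\pi i)^2}\oint du\int dv\,\frac{e^{M[\Phi(u,\theta)-\Phi(v,\theta')]}}{\ell(u,\theta)\,\ell(v,\theta')\,(u-v)}.\ee

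We open the $u$ contour into the line $\re u=\sqrt2$. We take the arc to be the two segments joining $\sqrt2$ to $\mp i$, and open the loop into the rays $\sqrt2+(1\pm i)r$, $r\ge0$. The contours meet only at $\sqrt2$, where $1/(u-v)$ is integrable. At the critical values of $\epsilon$ and $\theta$ we have
\begin{align}
u&=\sqrt2+ir:&|e^{\Phi}|^2&\propto\frac{9+2r^2}{9+2r^2+r^4},\\
v&=\sqrt2+(1+i)r:&\frac{d\,\re\Phi}{dr}&=\frac{4\sqrt2\,r^3(2r^3+3r+9/\sqrt2)}{|(v-x_c)(1+v^2)|^2},\\
v&=\sqrt2+(i-\sqrt2)r:&\frac{d\Phi}{dr}&=\frac{\sqrt2\,r^3}{1-r}\,\frac{\sqrt2+5i}{(x_c-v)(v+i)}.
\end{align}
In the last line $0<r<1$, $\arg(v+i)\in[35^\circ,90^\circ]$ and $\arg(x_c-v)\in[-16^\circ,0]$, so the real part is positive. The conjugate pieces behave in the same way. Thus $\re\Phi$ strictly decreases away from $\sqrt2$ on the $u$ contour, and strictly increases on the $v$ contour.

Let $\delta=\tau M^{-1/2}$ and $\theta=\theta_*+\xi M^{-3/4}$, and similarly for $\theta'$, with $\tau,\xi,\xi'$ bounded. This changes $\re\Phi$ on the contours by $O(M^{-1/2}(1+|\re u|))$, so the region outside a fixed neighbourhood of $\sqrt2$ remains exponentially negligible. Inside it put $u=\mu_*+sM^{-1/4}$. Using (\ref{dtheta}), (\ref{vartheta}), (\ref{cusp}) and the relation $\Phi''=\vartheta'/2\ell^2$ at a real saddle, we find
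\be M[\Phi(u,\theta)-\Phi(\mu_*,\theta)]\to-P_\xi(s),\qquad P_\xi(s)=\frac{s^4}{18}+\frac{\tau s^2}3+\frac{3\xi s}2.\ee
The quartic term provides an integrable bound on both contours, and $\mu_*-\sqrt2$ is negligible on this scale. Dominated convergence gives, after another conjugation and locally uniformly,
\be M^{-3/4}\widehat{\mathcal K}(\theta,\theta')\to\frac3{2(2\pi i)^2}\int_{-i\infty}^{i\infty}ds\int_Xds'\,\frac{e^{P_{\xi'}(s')-P_\xi(s)}}{s-s'}.\ee
Here $X$ consists of the rays from $\pm\infty e^{i\pi/4}$ to $0$ and from $0$ to $\pm\infty e^{-i\pi/4}$. Up to a rescaling of the variables, this is the Pearcey kernel \cite{BH98,TW}.

\section{Conclusion}

We have obtained the energy correlators of a chaotic cavity with broken time reversal symmetry when their order grows with the number of channels, a regime that the series of \cite{N22} do not reach. They follow a power law for energy differences below $\sqrt8\,\hbar/\tau_D$. For larger differences they die out and revive around $n=M$. The transition is described by (\ref{crit}) and belongs to the Pearcey class.

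The location of the transition can be compared with the secondary Andreev gap of \cite{smile}. At zero phase difference that problem corresponds to $\epsilon=2E/E_{\rm Th}$ and $\theta=2\arccos(E/\Delta)$. Our critical point becomes $E_{\rm Th}=5\Delta/\sqrt{54}\approx0.680\Delta$, in agreement with the value $0.68\Delta$ reported there.

That comparison involves only the mean density, since the Andreev system is time reversal invariant. We have not derived the analogues of (\ref{main}) and (\ref{crit}) for that symmetry class, or for leads with tunnel barriers. It would also be interesting to understand the revival in terms of classical trajectories.

\end{document}
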